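\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\np}{{\rm NP}}
\newcommand{\conp}{{\rm coNP}}
\newcommand{\pspace}{{\rm PSPACE}}

\title{A Computational Phase Transition for\\ Diagnosing Convergence of the Gibbs Sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convergence diagnostic is supposed to tell the user of a Markov chain whether it has run long enough. Bhatnagar, Bogdanov and Mossel showed that this task is intractable for chains specified by arbitrary Boolean circuits. We show that it is intractable for the single-site Gibbs sampler, and we find the exact parameter at which it becomes so. For the hard-core model on $N$-vertex graphs of maximum degree $\Delta\ge3$, the sampler is known to mix rapidly up to the uniqueness threshold $\lambda_c(\Delta)$. For every $\lambda>\lambda_c(\Delta)$ we prove the following.
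\begin{itemize}
\item It is $\conp$-hard to distinguish mixing time $O(N\log N)$ from mixing time $e^{\Omega(N)}$. These are the smallest and largest possible orders. Under randomized reductions the same holds when the starting state is given.
\item For every $k$, it is $\conp$-hard to distinguish mixing time $O(N\log N)$ from mixing time above $N^k$, even if the chain is promised to mix in time $N^{O(k)}$.
\item It is $\pspace$-hard to approximate the mixing time within a factor $e^{cN}$, for some $c>0$.
\end{itemize}
The results also hold for the antiferromagnetic Ising model with a nonzero field, throughout its non-uniqueness region. The main tool is a dimension-free log-Sobolev inequality for spin systems in which a constant fraction of every excitation can be removed by single downhill moves.
\end{abstract}

\section{Introduction}

Markov chain Monte Carlo algorithms are usually run without a useful bound on their mixing time. In its place one applies convergence diagnostics, which inspect one or more runs for signs that the chain is not yet stationary \cite{CC}. A chain can pass such tests while stuck in one mode of the target distribution; see \cite{Smo} for a recent impossibility theorem covering finite lists of tests. Rigorous estimators that see only a trajectory need a number of samples at least linear in the number of states \cite{HKL}. But the user also has the description of the chain, and one may hope that a clever algorithm could extract the answer from it.

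Bhatnagar, Bogdanov and Mossel \cite{BBM} were the first to treat this as a question in complexity theory. For chains whose transition rule is an arbitrary circuit, they proved that testing convergence is $\pspace$-complete. With a promised polynomial bound on the mixing time, they proved it $\conp$-hard from the worst start and hard for statistical zero knowledge from a given start. In their reductions the transition rule itself evaluates a formula, runs a sampling circuit or simulates a Turing machine. Their motivating examples are much more rigid: a Gibbs sampler for a fixed model with pairwise interactions, where only the graph varies. Their results leave open whether such chains can be diagnosed.

For these chains, \emph{worst-case} mixing is well understood. The standard example is the hard-core model with activity $\lambda$ on $N$-vertex graphs of maximum degree $\Delta$. Let $\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$. For $\lambda<\lambda_c$ the Gibbs sampler mixes in $O(N\log N)$ steps on every graph \cite{CLV}, and at $\lambda_c$ it mixes in polynomial time \cite{CCYZ}. For $\lambda>\lambda_c$ it is exponentially slow on some graphs \cite{MWW}, and no efficient sampler works on all graphs unless $\np={\rm RP}$ \cite{Sly,SS,GSV}. So above $\lambda_c$ the chain works on some graphs and fails on others, and this is where a diagnostic is needed. Hardness of sampling does not say whether the good graphs can be recognized. On bipartite graphs they can: the chain is monotone there, and the coalescence time of the two extreme states gives the mixing time up to a logarithmic factor \cite{PW}.

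We prove that on general graphs they cannot be recognized, for any $\lambda>\lambda_c$, unless ${\rm P}=\np$. This is so even if the diagnostic only has to separate the best possible behavior from the worst. The complexity of diagnosing convergence therefore has a sharp transition at $\lambda_c$. To our knowledge, no hardness result for this task was known for the Gibbs sampler of a fixed spin model.

The difficulty is to prove \emph{fast} mixing, from every starting state, on one side of a reduction. The graphs are built from the phase gadgets of Sly \cite{Sly}, so they consist of pieces that are each strongly ordered, and the usual proofs by correlation decay do not apply. We arrange that, on the fast side, every configuration of phases can be dismantled by many different downhill moves. We call this \emph{erosion}, borrowing the word from Toom's theory of noisy automata \cite{Toom}. We then show that erosion implies a log-Sobolev inequality with a constant independent of the size of the system, and that the inequality survives the passage to gadgets. The closest earlier result is that of Chen et al.\ \cite{CGG}. They prove rapid mixing for a chain that adds and deletes whole polymers, and deduce polynomial mixing for single-site dynamics restricted to small polymers. Our inequality has optimal order and needs no such restriction. Its proof uses the martingale method of Lu and Yau \cite{LY}.

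\section{Results}

\begin{definition}[The models]
Fix $\lambda>0$ and a symmetric $2\times2$ matrix $A$. The Gibbs distribution on a graph $G$ is
\[
\pi(\sigma)\propto\prod_{u}\lambda^{\sigma_u}\prod_{uv\in E(G)}A(\sigma_u,\sigma_v),\qquad \sigma\in\B^{V(G)}.
\]
The \emph{hard-core model} has $A(1,1)=0$ and all other entries $1$. The \emph{antiferromagnetic Ising model} has $A(0,0)=A(1,1)\in(0,1)$ and $A(0,1)=1$; its field is nonzero if $\lambda\ne1$.
\end{definition}

Throughout we fix $\Delta\ge3$ and one of the following models:
\begin{itemize}
\item the hard-core model with $\lambda>\lambda_c(\Delta)$, or
\item an antiferromagnetic Ising model with $\lambda\ne1$ that has more than one Gibbs measure on the $\Delta$-regular tree.
\end{itemize}
All constants may depend on this choice. The input graph $G$ always has $N$ vertices and maximum degree at most $\Delta$.

\begin{definition}[Mixing time]
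A step of the \emph{Gibbs sampler} (Glauber dynamics) $P$ picks a uniform vertex and resamples its spin from $\pi$, given all other spins. Set
\[
\tau_\sigma(\eps)=\min\{t: d_{tv}(P^t(\sigma,\cdot),\pi)\le\eps\},\qquad
\tau(\eps)=\max_{\sigma:\,\pi(\sigma)>0}\tau_\sigma(\eps),\qquad \tau=\tau(1/4).
\]
\end{definition}

One always has $\tau=\Omega(N\log N)$ \cite{HS} and $\tau\le e^{O(N)}$.

\subsection{Given starting point}

The first problem asks very little of a diagnostic. It must approve a chain that mixes at the optimal rate from every state. It must reject a chain that, from the given state, is still almost singular to $\pi$ after exponentially many steps.

\medskip\noindent
{\bf Problem:} {\sc GibbsTestWithStart}$_{C,c}$.\\
{\bf Input:} A graph $G$ and a state $\sigma$ with $\pi(\sigma)>0$.\\
{\bf YES instances:} $\tau(\eps)\le CN\log(N/\eps)$ for all $0<\eps\le1/2$.\\
{\bf NO instances:} $\tau_\sigma(1-e^{-cN})>e^{cN}$.
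\medskip

Let {\sc GibbsTest}$_{C,c}$ be the same problem with no state in the input and with $\tau$ in place of $\tau_\sigma$.

\begin{theorem}\label{thm:gap}
There are constants $C,c>0$ such that:
\begin{itemize}
\item {\sc GibbsTest}$_{C,c}$ is $\conp$-hard.
\item {\sc GibbsTestWithStart}$_{C,c}$ is $\conp$-hard under randomized reductions. The reduction errs only on NO instances, with probability $e^{-\Omega(N)}$.
\end{itemize}
\end{theorem}

For the hard-core model with $\lambda\le\lambda_c(\Delta)$ there are no large NO instances, so the threshold is exact. The theorem also limits methods of proof. Unless $\np=\conp$, no system of polynomial-size, efficiently checkable certificates can establish even $\tau\le e^{o(N)}$ for all the graphs on which the sampler mixes optimally.

\subsection{Arbitrary starting point and polynomial mixing}

As in \cite{BBM}, we next promise that the chain mixes in polynomial time. The diagnostic can then afford to run the chain to stationarity as often as it likes.

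\medskip\noindent
{\bf Problem:} {\sc PolyGibbsTest}$_{C,k}$.\\
{\bf Input:} A graph $G$.\\
{\bf Promise:} $\tau\le N^{Ck}$.\\
{\bf YES instances:} $\tau\le CN\log N$.\\
{\bf NO instances:} $\tau>N^k$.

\begin{theorem}\label{thm:poly}
There is a constant $C$ such that {\sc PolyGibbsTest}$_{C,k}$ is $\conp$-hard for every $k\ge2$.
\end{theorem}

\subsection{Arbitrary mixing times}

Finally we let the time be given in binary.

\medskip\noindent
{\bf Problem:} {\sc ExpGibbsTest}$_{c}$.\\
{\bf Input:} A graph $G$ and an integer $t$ in binary.\\
{\bf YES instances:} $\tau\le t$.\\
{\bf NO instances:} $\tau>e^{cN}t$.

\begin{theorem}\label{thm:pspace}
There is a constant $c>0$ such that {\sc ExpGibbsTest}$_c$ is $\pspace$-hard.
\end{theorem}

Since $\tau\le e^{O(N)}$, the factor is optimal up to the value of $c$.

We leave two cases open. One is the Ising model with zero field. The other combines a given start with a promise of polynomial mixing. That problem is in ${\rm AM}\cap{\rm coAM}$ \cite{BBM}, so it is not expected to be $\conp$-hard, and we do not know whether its hardness for statistical zero knowledge extends to Gibbs samplers.

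\section{A log-Sobolev inequality for eroding systems}\label{sec:lsi}

Let $\mu$ be a probability measure on a finite product space with coordinates $v\in V$. Write $\Var_v$ for the conditional variance given all coordinates except $v$, and $\Ent f=\E f\log f-\E f\log\E f$. Let $\LS(\mu)$ be the least constant such that
\[
\Ent(g^2)\le\LS(\mu)\sum_{v}\E\Var_v(g)\qquad\text{for all }g\ge0.
\]
We use four standard facts; see \cite[Chapter 5]{BGL} for the first three.
\begin{itemize}
\item[(L1)] $\LS(\mu\otimes\mu')\le\max\{\LS(\mu),\LS(\mu')\}$.
\item[(L2)] If $e^{-a}\mu\le\mu'\le e^a\mu$, then $\LS(\mu)\le e^{2a}\LS(\mu')$ (Holley and Stroock).
\item[(L3)] For every real $z$, $\Ent(g^2)\le\sum_s\mu(s)\bigl(2+\log\frac1{\mu(s)}\bigr)(g(s)-z)^2$.
\item[(L4)] The Gibbs sampler satisfies $\tau(\eps)=O(\LS(\pi)N\log(N/\eps))$.
\end{itemize}
For (L3), put $h=g-z$. Rothaus's inequality gives $\Ent(g^2)\le\Ent(h^2)+2\E h^2$, and $h(s)^2/\E h^2\le1/\mu(s)$. For (L4), apply $\Var(\sqrt f)\le\Ent f$ at each site. By convexity, a step of $P$ then contracts relative entropy by the factor $1-1/(N\LS(\pi))$. The initial relative entropy is $O(N)$, and Pinsker's inequality finishes the argument.

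Now fix a graph on $V$ of maximum degree at most $D$ and a finite alphabet $\Sigma$ containing $0$. Let $\mu\propto w$, where $w:\Sigma^V\to[0,\infty)$ is a product of nonnegative vertex and edge factors with $w(0)=1$. Call $s$ \emph{feasible} if $w(s)>0$. Write $\supp s=\{v:s_v\ne0\}$ and $|s|=|\supp s|$, and let $s-v$ be $s$ with the spin at $v$ reset to $0$. We assume that for some $K$ and every feasible $s$,
\begin{equation}\label{eq:regular}
w(s)\ge e^{-K|s|},\qquad\text{and $s-v$ is feasible for every $v$.}
\end{equation}
Fix numbers $\kappa(a)\ge0$ for $a\in\Sigma\setminus\{0\}$, with sum $\bar\kappa$. A site $v\in\supp s$ is \emph{removable} if
\[
w(s)\le\kappa(s_v)\,w(s-v).
\]
A \emph{$\rho$-weighting} is a function $\omega:V\to[1,\omega_{\max}]$ with $\omega_u\le\rho\,\omega_v$ whenever $u$ and $v$ are adjacent. We write $\omega(U)=\sum_{v\in U}\omega_v$.

\begin{theorem}\label{thm:lsi}
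For all $D,\rho\ge1$ and $0<c\le1$ there is $\kappa_0=\kappa_0(D,c,\rho)\in(0,1)$ with the following property. Suppose that $\bar\kappa\le\kappa_0$. Suppose also that, for some $\rho$-weighting $\omega$, the removable sites of every feasible $s$ have total weight at least $c\,\omega(\supp s)$. Then $\LS(\mu)\le C\omega_{\max}$, where $C$ depends only on $D,c,K$ and $|\Sigma|$.
\end{theorem}

It will matter that $\kappa_0$ does not depend on $K$ or $\Sigma$.

A \emph{polymer} is a feasible configuration with nonempty connected support. We often identify it with its support, and write $N[\gamma]$ for its closed neighborhood. The polymers of $s$ are its restrictions to the components of $\supp s$. We write $\gamma\in s$ for these, and $s-\gamma$ and $s+\gamma$ for deleting and inserting a polymer. Then $w(s)=\prod_{\gamma\in s}w(\gamma)$. In particular, a site is removable in $s$ exactly when it is removable in its polymer.

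Deleting removable sites one at a time gives $w(s)\le\prod_{v\in\supp s}\kappa(s_v)\le1$. A vertex lies in at most $(eD)^j$ connected sets of size $j$, so
\begin{equation}\label{eq:peierls}
\sum_{\gamma\ni u,\ |\gamma|=j}w(\gamma)\le(eD\bar\kappa)^j .
\end{equation}
We take $\kappa_0$ small enough that $\sum_{\gamma\ni u}w(\gamma)\le1/2$. For a function $g$ define
\[
\cD(\gamma)=\sum_{s:\,\gamma\in s}\mu(s)\bigl(g(s)-g(s-\gamma)\bigr)^2 .
\]
We first bound the entropy by polymer deletions, and then bound polymer deletions by single-site moves.

\subsection{From entropy to polymer deletions}

\begin{lemma}\label{lem:polymer}
If $\kappa_0$ is small enough in terms of $D$, then $\Ent(g^2)\le4(K+D+3)\sum_\gamma|\gamma|\,\cD(\gamma)$.
\end{lemma}

\begin{proof}
For $U\subseteq V$ let $\mu_U$ be $\mu$ conditioned on $\supp s\subseteq U$, and let $Z_U$ be the total weight of these configurations. For $u\in U$,
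\[
Z_U=Z_{U\setminus u}+\sum_{u\in\gamma\subseteq U}w(\gamma)Z_{U\setminus N[\gamma]}.
\]
Hence $Z_{U\setminus u}\ge Z_U/2$, and so
\begin{equation}\label{eq:dom}
\mu_{U'}\le2^{|U\setminus U'|}\mu_U\qquad(U'\subseteq U).
\end{equation}
Put $k_\gamma=(D+1)|\gamma|$. The probability under $\mu_U$ that $\gamma\subseteq U$ is a polymer of $s$ is $p_U(\gamma)=w(\gamma)Z_{U\setminus N[\gamma]}/Z_U$. It satisfies
\begin{equation}\label{eq:pU}
2^{-k_\gamma}e^{-K|\gamma|}\le p_U(\gamma)\le w(\gamma).
\end{equation}

\emph{Revealing one site.}
Let $\cD_U(\gamma)$ be defined like $\cD(\gamma)$ with $\mu_U$ in place of $\mu$. It vanishes unless $\gamma\subseteq U$. Set
\[
\bar g(U)=\|g\|_{L^2(\mu_U)},\qquad \bar g(U,\gamma)=\|g(\cdot+\gamma)\|_{L^2(\mu_{U\setminus N[\gamma]})},
\]
\[
R_i(U,u)=\sum_{u\in\gamma\subseteq U}|\gamma|^i\,p_U(\gamma)\bigl(\bar g(U,\gamma)-\bar g(U\setminus u)\bigr)^2\qquad(i=0,1).
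\]
Draw $s$ from $\mu_U$. Let $X=\bar g(U,\gamma)$ if $u$ lies in the polymer $\gamma$ of $s$, and $X=\bar g(U\setminus u)$ if $s_u=0$. Thus $X^2$ is the conditional expectation of $g^2$ given this information, and $\|X\|_2=\bar g(U)$. The triangle inequality gives the first bound below. The second follows from (L3) with $z=\bar g(U\setminus u)$ and from \eqref{eq:pU}:
\begin{equation}\label{eq:onestep}
\bigl(\bar g(U)-\bar g(U\setminus u)\bigr)^2\le R_0(U,u),\qquad \Ent(X^2)\le(K+D+3)R_1(U,u).
\end{equation}

\emph{A recursion for $R_i$.}
Let $u\in\gamma\subseteq U'$. Split $\bar g(U',\gamma)-\bar g(U'\setminus u)$ at the intermediate value $\bar g(U'\setminus N[\gamma])$. For the first part, the triangle inequality gives
\[
p_{U'}(\gamma)\bigl(\bar g(U',\gamma)-\bar g(U'\setminus N[\gamma])\bigr)^2\le\cD_{U'}(\gamma).
\]
For the second part, pass from $U'\setminus u$ to $U'\setminus N[\gamma]$ by deleting vertices $u_1,u_2,\dots$ of $N[\gamma]$ one at a time. Let $U_j$ be the set just before $u_j$ is deleted. There are at most $k_\gamma$ deletions, and $|U'\setminus U_j|\le k_\gamma$. By Cauchy--Schwarz and \eqref{eq:onestep},
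\begin{equation}\label{eq:rec}
R_i(U',u)\le2\sum_{\gamma\ni u}|\gamma|^i\cD_{U'}(\gamma)+2\sum_{u\in\gamma\subseteq U'}|\gamma|\,w(\gamma)\,k_\gamma\sum_jR_0(U_j,u_j).
\end{equation}
Fix $U$. For $v\in U$ define
\[
T(v)=\max_{v\in U'\subseteq U}2^{-|U\setminus U'|}R_0(U',v),\qquad B_U(v)=\sum_{\gamma\ni v}\cD_U(\gamma),
\]
and let both vanish outside $U$. Define a matrix, which does not depend on $U$ or $g$, by
\[
M(u,v)=2\sum_{\gamma:\ u\in\gamma,\ v\in N[\gamma]}|\gamma|\,k_\gamma2^{k_\gamma}w(\gamma).
\]
By \eqref{eq:dom} and \eqref{eq:rec}, for $u\in U'\subseteq U$,
\begin{equation}\label{eq:rec2}
2^{-|U\setminus U'|}R_i(U',u)\le2\sum_{\gamma\ni u}|\gamma|^i\cD_U(\gamma)+(MT)(u).
\end{equation}
By \eqref{eq:peierls}, each column sum of $M$ is at most $2(D+1)^2\sum_{j\ge1}j^3(2^{D+1}eD\bar\kappa)^j$. This is at most $1/2$ when $\kappa_0$ is small. So $M'=\sum_{j\ge1}M^j$ has column sums at most $1$.

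The case $i=0$ of \eqref{eq:rec2} says that $T\le2B_U+MT$. Iterating gives $MT\le2M'B_U$. The case $i=1$ with $U'=U$ now yields
\begin{equation}\label{eq:R1}
R_1(U,u)\le2\sum_{\gamma\ni u}|\gamma|\,\cD_U(\gamma)+2(M'B_U)(u).
\end{equation}

\emph{Revealing all sites.}
Order $V$, draw $s$ from $\mu$, and start with $U=V$. At each step take the first vertex $u$ of $U$. If $s_u=0$, delete $u$ from $U$. Otherwise reveal the polymer $\gamma\ni u$ and delete $N[\gamma]$ from $U$. Given the history, the part of $s$ in $U$ has law $\mu_U$. By the chain rule, $\Ent(g^2)$ is the expected sum over all steps of $\Ent(X^2)$, where $X$ is formed from $g$ with the revealed polymers substituted.

For this function, $\cD_U(\gamma)$ is the conditional expectation of $\mathbf 1[\gamma\in s,\ \gamma\subseteq U]\,(g(s)-g(s-\gamma))^2$ given the history. So for each fixed $u$, the expectation of $\cD_U(\gamma)$ on the event that a step is taken at $u$ is at most $\cD(\gamma)$. Moreover, $\gamma$ contributes to the first sum in \eqref{eq:R1} only if $u$ is its first vertex. By \eqref{eq:onestep} and \eqref{eq:R1},
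\[
\frac{\Ent(g^2)}{K+D+3}\le2\sum_\gamma|\gamma|\,\cD(\gamma)+2\sum_{u,v}M'(u,v)\sum_{\gamma\ni v}\cD(\gamma)\le4\sum_\gamma|\gamma|\,\cD(\gamma).\qedhere
\]
\end{proof}

\subsection{From polymer deletions to single sites}

\begin{lemma}\label{lem:erode}
If $\kappa_0\le c/(2^{D+1}D(D+1)\rho)$, then
\[
\sum_\gamma\omega(\gamma)\cD(\gamma)\le\frac{2(D+1)}c\sum_v\omega_v\sum_s\mu(s)\bigl(g(s)-g(s-v)\bigr)^2 .
\]
\end{lemma}

\begin{proof}
Let $S$ be the left side and $S_1$ the double sum on the right. Write $\gamma_v$ for the polymer of $s$ containing $v$. The hypothesis of Theorem~\ref{thm:lsi}, applied to each polymer, gives
\[
S\le\frac1c\sum_s\mu(s)\sum_{v\text{ removable in }s}\omega_v\bigl(g(s)-g(s-\gamma_v)\bigr)^2 .
\]
Deleting $v$ breaks $\gamma_v$ into at most $D$ polymers $\gamma^1,\gamma^2,\dots$, each adjacent to $v$. List them in a fixed order and put $s^i=s-v-\gamma^1-\dots-\gamma^{i-1}$. Delete first $v$ and then these polymers. By Cauchy--Schwarz,
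\[
S\le\frac{D+1}c(S_1+S_2),\qquad S_2=\sum_{(s,v,i)}\mu(s)\,\omega_v\bigl(g(s^i)-g(s^i-\gamma^i)\bigr)^2,
\]
where $v$ ranges over the removable sites of $s$.

Fix a pair $\gamma'\in s'$, and consider the triples with $s^i=s'$ and $\gamma^i=\gamma'$. Such a triple is determined by the vertex $v$, its spin $a$, and the set $\{\gamma^1,\dots,\gamma^{i-1}\}$. Since $v$ is removable,
\[
\mu(s)\le\kappa(a)\,\mu(s')\prod_{j<i}w(\gamma^j).
\]
The sum over $a$ contributes $\bar\kappa$. The sum over sets of disjoint polymers adjacent to $v$ contributes at most $\prod_{u\sim v}(1+\sum_{\gamma\ni u}w(\gamma))\le2^D$. The sum of $\omega_v$ over the vertices adjacent to $\gamma'$ is at most $D\rho\,\omega(\gamma')$. Hence $S_2\le\bar\kappa\,2^DD\rho\,S$, and so $S\le\frac{D+1}cS_1+S/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lsi}]
The ratio $w(s)/w(s-v)$ is unchanged if $s$ is reset to $0$ outside the closed neighborhood of $v$. By \eqref{eq:regular} and $w\le1$, it is at most $e^{KD}$. So the conditional probability of spin $0$ at $v$ is always at least $e^{-KD}/|\Sigma|$, which gives
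\[
\sum_s\mu(s)(g(s)-g(s-v))^2\le|\Sigma|e^{KD}\,\E\Var_v(g).
\]
Combine this with the two lemmas, using $|\gamma|\le\omega(\gamma)$.
\end{proof}

\section{Simulating low-temperature Hamiltonians}\label{sec:transfer}

We show that our fixed model can imitate any bounded quadratic Hamiltonian at low temperature, closely enough to preserve both upper and lower bounds on mixing.

A \emph{$D$-bounded Hamiltonian} is a function
\[
H(x)=\sum_{v\in V}h_vx_v+\sum_{uv\in E}J_{uv}x_ux_v,\qquad x\in\B^V,
\]
where $(V,E)$ has maximum degree at most $D$ and the coefficients are integers of absolute value at most $D$. We identify $x$ with a subset of $V$.

\begin{definition}
A vertex $v\in x$ is \emph{loose} if $H(x-v)\le H(x)-1$, and \emph{held} otherwise.
\begin{itemize}
\item $H$ \emph{erodes outside} $V_0\subseteq V$, with constant $c$ and weighting $\omega$, if for every $x$ the vertices of $x$ that are loose or lie in $V_0$ have total weight at least $c\,\omega(x)$.
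\item $H$ has \emph{depth} at most $\Gamma$ if there is $x^*$ such that every $x$ is joined to $x^*$ by a path of single flips along which $H\le H(x)+\Gamma$. (This notion comes from simulated annealing \cite{Haj}.)
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:transfer}
For every $D$ there is $C_0$ with the following property. For all $c\in(0,1]$, $\rho\ge1$ and all sufficiently large $\beta$, there are a constant $C$ and a polynomial-time map from $D$-bounded Hamiltonians $H$ to graphs $G$ of maximum degree at most $\Delta$, with $|V|\le N\le C|V|$. Each state $\sigma$ of $G$ has a \emph{phase vector} $Y(\sigma)\in\B^V$, and a step of the Gibbs sampler changes at most one of its coordinates. Let $\nu$ be the law of $Y$ under $\pi$. Then:
\begin{itemize}
\item[(a)] $\bigl|\log\frac{\nu(x)}{\nu(x')}+\beta(H(x)-H(x'))\bigr|\le C_0|x\oplus x'|$ for all $x,x'$.
\item[(b)] If $H$ erodes outside $V_0$ with constant $c$ and a $\rho$-weighting $\omega$, then $\LS(\pi)\le C\omega_{\max}e^{C|V_0|}$.
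\item[(c)] If $H$ has depth at most $\Gamma$, then $\LS(\pi)\le Ce^{\beta\Gamma+C_0|V|}$.
\item[(d)] One can sample in polynomial time from a law that is pointwise at most $e^{C_0|V|}\pi(\,\cdot\mid Y=0)$.
\end{itemize}
\end{proposition}

Note that $C_0$ does not depend on $\beta$, while $C$ does. We use the gadgets of \cite{Sly,SS,GSV}, in the balanced form stated in \cite[Section 3]{Cai}.

\begin{theorem}[Phase gadgets]\label{thm:gadget}
There are $0<q^-<q^+<1$ such that the following holds for every $k$ and $\delta>0$. There is a graph $G^*$ of maximum degree at most $\Delta$, with disjoint sets $T^+,T^-$ of $k$ \emph{terminals} each, all of degree at most $\Delta-1$. There is also a function $Y$ from its states to $\B$. The Gibbs distribution $\pi^*$ of $G^*$ satisfies
\[
\frac{1-\delta}2\,Q^y(\zeta)\le\pi^*\bigl(Y=y,\ \sigma_{T^+\cup T^-}=\zeta\bigr)\le\frac{1+\delta}2\,Q^y(\zeta)
\]
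for all $y$ and $\zeta$. Here $Q^1$ is the product measure with mean $q^+$ on $T^+$ and $q^-$ on $T^-$, and $Q^0$ is the product measure with these means exchanged.
\end{theorem}

We will use a single gadget, so it can be built into the reduction. The constants are chosen in the order $\beta$, $k$, $\delta$, with $\delta\le1/2$.

\subsection{The graph}

Take a copy of $G^*$ for each $v\in V$, and let $Y(\sigma)$ list the phases of the copies. We add \emph{links}, which are edges between terminals of two copies, and \emph{pendants}, which are new vertices joined to one terminal. Each terminal is used at most once.

If terminals are independent with means $p$ and $p'$, then a link and a pendant contribute the average factors
\[
a(p,p')=(1-p,\,p)\,A\,(1-p',\,p')^{\mathsf T},\qquad f(p)=(1-p,\,p)\,A\,(1,\,\lambda)^{\mathsf T}.
\]
The function $f$ is positive and strictly monotone; for the Ising model this uses $\lambda\ne1$. The factor $a(p,p')$ is bounded below by a positive constant when $p\in\{q^-,q^+\}$ and $p'\in[0,1]$. Also
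\[
a(q^+,q^+)\,a(q^-,q^-)-a(q^+,q^-)^2=(q^+-q^-)^2\det A<0.
\]
Let $w_0(x)$ be the product of all the average factors when the terminals of each copy $v$ have law $Q^{x_v}$. Then $\log w_0$ is a quadratic polynomial in $x$. A link between copies $u$ and $v$ changes the coefficient of $x_ux_v$ by $\pm J_0$ for a constant $J_0>0$, and we choose the sign by choosing the types of its terminals. It also changes the linear terms by $O(1)$. A pendant at $v$ changes the coefficient of $x_v$ by $\pm h_0$ for a constant $h_0>0$, again with either sign.

First add links to bring each quadratic coefficient within $J_0$ of $-\beta J_{uv}$. Then add pendants to bring each linear coefficient within $h_0$ of $-\beta h_v$. This needs $k=O(\beta)$ terminals per copy, and it defines $G$. With $C_1=h_0+DJ_0$,
\begin{equation}\label{eq:w0}
\Bigl|\log\frac{w_0(x)}{w_0(x')}+\beta(H(x)-H(x'))\Bigr|\le C_1|x\oplus x'| .
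\end{equation}

\begin{proof}[Proof of (a)]
We may assume that $x$ and $x'$ differ only at $v$. Up to normalization, $\nu(x)$ is a sum over terminal and pendant spins. The summand is $\prod_u\pi^*(Y=x_u,\zeta_u)$ times the weights of the links and pendants. Replace $\pi^*(Y=x_u,\zeta_u)$ by $Q^{x_u}(\zeta_u)/2$ for $u=v$ and for the neighbors of $v$. This changes the sum by a factor between $(1-\delta)^{D+1}$ and $(1+\delta)^{D+1}$. The new sum is the product of the average factors at $v$ and a quantity that does not depend on $x_v$. So $\nu(x)/\nu(x')$ is within a factor $3^{D+1}$ of $w_0(x)/w_0(x')$, and \eqref{eq:w0} applies.
\end{proof}

\subsection{An exact description of the Gibbs distribution}

The errors $1\pm\delta$ accumulate to an exponential factor over all copies, so they cannot be ignored in part (b). We represent them exactly, as rare additional spin values. Write
\[
\pi^*(Y=y,\zeta)=\frac{1-\delta}2\,Q^y(\zeta)+r(y,\zeta).
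\]
Then $r\ge0$ and $\sum r=\delta$. Let $\Sigma$ consist of the \emph{plain} letters $0,1$ and the \emph{flagged} letters $(y,\zeta)$ with $r(y,\zeta)>0$. Each letter $b$ has a mass $m_b$, a phase and a product law on the terminals:
\begin{itemize}
\item the plain letter $y$ has mass $(1-\delta)/2$, phase $y$ and law $Q^y$;
\item the flagged letter $(y,\zeta)$ has mass $r(y,\zeta)$, phase $y$ and the point mass at $\zeta$.
\end{itemize}
A sample from $\pi^*$ is obtained by drawing a letter, then the terminals, and then the other spins from $\pi^*$ conditioned on the phase and the terminals. Do this in every copy, and reweight by the links and pendants. This defines a joint law of $s\in\Sigma^V$ and $\sigma$, in which $\sigma$ has law $\pi$ and $Y(\sigma)$ lists the phases of the letters of $s$.

Since the terminal laws are products, the law $\mu$ of $s$ has weight
\[
w(s)\propto\prod_vm_{s_v}\prod_{\text{links}}a(p,p')\prod_{\text{pendants}}f(p),
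\]
where $p$ and $p'$ are the terminal means prescribed by $s$. This is a product of vertex and edge factors on $(V,E)$, and it is proportional to $w_0$ on plain configurations. Normalize so that $w(0)=1$. The factors come from a finite list that does not depend on $H$, and every factor involving a plain letter is positive. Hence \eqref{eq:regular} holds for a constant $K$, and all nonzero single-site conditional probabilities of $\mu$ are bounded below by a constant.

A copy meets at most $2k$ links and pendants. So there is $C'$, depending on $k$ but not on $\delta$, such that
\begin{equation}\label{eq:flag}
w(s)\le C'm_{s_v}\,w(s-v)\qquad\text{whenever $s_v$ is flagged.}
\end{equation}
Set $\kappa(b)=C'm_b$ for flagged $b$, and $\kappa(1)=e^{C_1-\beta}$. Then $\bar\kappa=e^{C_1-\beta}+C'\delta$. Take $\beta$ large, and afterwards $\delta$ small, so that
\[
\bar\kappa\le\kappa_0\bigl(D,\ c/(2+D\rho),\ \rho\bigr).
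\]

\begin{lemma}\label{lem:lift}
$\LS(\pi)=O(1+\LS(\mu))$, with a constant independent of $H$.
\end{lemma}

\begin{proof}
Given $s$, the state $\sigma$ can be generated by three kinds of draws, each with fresh randomness:
\begin{itemize}
\item for each $uv\in E$, the terminals on its links, with a law depending on $(s_u,s_v)$;
\item for each $v$, its other terminals and its pendants, with a law depending on $s_v$;
\item for each $v$, the rest of its copy, with a law depending on its phase and terminals.
\end{itemize}
For each draw prepare a random table, with one independent sample for every possible value of the data on which its law depends. Let $\Xi$ be the family of tables. Then $\sigma=\Phi(s,\Xi)$ for a deterministic map $\Phi$. The tables are independent of each other and of $s$, and their laws come from a fixed finite list. By (L1), the law of $(s,\Xi)$ has log-Sobolev constant $O(1+\LS(\mu))$.

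Resample one coordinate $i$ of $(s,\Xi)$ from its conditional law. This changes $\sigma$ to a state $\sigma'$, which also has law $\pi$. The two states agree outside a fixed block $B_i$ of at most $D+1$ copies and their pendants. Compare both $g(\sigma)$ and $g(\sigma')$ with the conditional mean of $g$ given the spins outside $B_i$. This gives
\[
\E\Var_i(g\circ\Phi)=\tfrac12\E(g(\sigma)-g(\sigma'))^2\le2\,\E_\pi\Var_{B_i}(g).
\]
The Gibbs sampler on $B_i$ is irreducible under every boundary condition, and only finitely many such chains occur. So $\E_\pi\Var_{B_i}(g)=O(\sum_{u\in B_i}\E_\pi\Var_u(g))$. Every vertex of $G$ lies in $O(1)$ blocks. Now apply the log-Sobolev inequality for $(s,\Xi)$ to $g\circ\Phi$.
\end{proof}

\begin{proof}[Proof of (b)]
Multiply $w(s)$ by a small constant for each $v\in V_0$ with $s_v=1$, so that all such sites become removable. The removability of other sites is unaffected. Call the new measure $\mu'$. By (L2), $\LS(\mu)\le e^{O(|V_0|)}\LS(\mu')$.

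Given a feasible $s$, let $F$ be its set of flagged sites and $x=\{v:s_v=1\}$. Under $\mu'$ the following sites are removable: those of $F$, by \eqref{eq:flag}; those of $x\cap V_0$; and the loose vertices of $x$ with no neighbor in $F$, by \eqref{eq:w0}. If $R$ is the total weight of the removable sites, then
\[
\omega(F)\le R,\qquad c\,\omega(x)\le R+D\rho\,\omega(F).
\]
So $R\ge\frac c{2+D\rho}\,\omega(\supp s)$. Theorem~\ref{thm:lsi} and Lemma~\ref{lem:lift} give the result.
\end{proof}

\begin{proof}[Proof of (c)]
Put $n=|V|$. Join each feasible $s$ to $x^*$ in two stages. First reset its flagged letters to $0$ one at a time, reaching a plain configuration $x$. Then follow a simple path from $x$ to $x^*$ along which $H\le H(x)+\Gamma$. The total length is at most $2^{n+1}$.

By \eqref{eq:flag}, the configurations obtained from any $s'$ by turning some zeros into flagged letters have total mass at most $(1+\bar\kappa)^n\mu(s')\le2^n\mu(s')$. This bounds the mass of the paths that visit $s'$ in their first stage. In the second stage there are at most $2^n$ choices of $x$, and each has $\mu(x)\le e^{\beta\Gamma+C_1n}\mu(s')$ by \eqref{eq:w0}. So these paths have mass at most $4^ne^{\beta\Gamma+C_1n}\mu(s')$. By Cauchy--Schwarz along the paths,
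\[
\E(g-g(x^*))^2\le O\bigl(8^ne^{\beta\Gamma+C_1n}\bigr)\sum_v\E\Var_v(g).
\]
Since $\log(1/\mu(s))=O(n)$ for feasible $s$, the claim follows from (L3) and Lemma~\ref{lem:lift}.
\end{proof}

\begin{proof}[Proof of (d)]
By \eqref{eq:flag}, $\Pr(s=0\mid Y=0)\ge2^{-|V|}$. So the law of $\sigma$ given $s=0$ is at most $2^{|V|}\pi(\,\cdot\mid Y=0)$. It is generated by the at most $(D+2)|V|$ draws in the proof of Lemma~\ref{lem:lift}. Replace each of the finitely many laws involved by a law with dyadic probabilities that is pointwise at most twice as large. This costs a further factor $2^{(D+2)|V|}$.
\end{proof}

For lower bounds we use two elementary observations.

\begin{lemma}\label{lem:escape}
\begin{itemize}
\item[(i)] If the initial law is at most $M\pi(\,\cdot\mid Y\in S)$, then the phase vector visits a set $R$ by time $T$ with probability at most $(T+1)M\nu(R)/\nu(S)$.
\item[(ii)] If two initial laws keep the chain in two disjoint sets up to time $T$, each with probability at least $0.9$, then $\tau>T$.
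\end{itemize}
\end{lemma}

\begin{proof}
In (i), the law at every time is at most $M\pi/\nu(S)$; take a union bound. In (ii), one of the sets has stationary mass at most $1/2$, so some starting state is at distance at least $0.4$ from $\pi$ at time $T$.
\end{proof}

\section{Diagnosing rapid mixing}\label{sec:conp}

We prove Theorems~\ref{thm:gap} and~\ref{thm:poly} with one construction. It uses two standard results.

\paragraph{Independent sets.}
By the PCP theorem \cite{ALMSS,PY} there are constants $\Delta_0$ and $\eps>0$ for which the following problem is $\np$-hard. Given an $n$-vertex graph $G_0$ of maximum degree at most $\Delta_0$ and an integer $r$, distinguish $\alpha(G_0)\ge r$ from $\alpha(G_0)\le r-\eps n$, where $\alpha$ is the independence number. By adding isolated vertices and decreasing $\eps$, we may assume that $n$ is a large power of $4$, that $a:=r/n\in[1/2,1]$, and that $1/\eps\ge4$ is a power of $2$.

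\paragraph{Expanders.}
In a bipartite multigraph, let $B$ be a subset of one side, of density $p$. For $v$ on the other side, let $f_B(v)$ be the fraction of the edges of $v$ that end in $B$. For every $\xi>0$ and every large enough power $d$ of $8$, one can construct in polynomial time $d$-regular bipartite multigraphs, with sides of size any given power of $4$, such that
\begin{equation}\label{eq:exp}
\operatorname*{avg}_v\,(f_B(v)-p)^2\le\xi^2p\qquad\text{for every $B$ on either side.}
\end{equation}
Bipartite double covers of powers of the Margulis--Gabber--Galil graphs have this property \cite{HLW}. By convexity, \eqref{eq:exp} still holds after the vertices on one side are merged in groups of four.

\subsection{The Hamiltonian}

Put $\eta=\eps/32$ and $\xi=\eta^{3/2}$, and take $d\ge32/\eps$ as above. Let $m\le n$ be a power of $4$. The vertex set $V$ consists of layers $V_0,\dots,V_L,W$, where $|V_j|=4^jm$, $|V_L|=n$ and $W=V(G_0)$. Thus $|V|\le3n$.

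Join consecutive layers by expanders. Every vertex outside $V_0$ has $d$ \emph{backward} edges. A vertex of $V_j$ has $4d$ \emph{forward} edges if $j<L$, and $d$ forward edges if $j=L$. Let $X$ be the multiset of all these edges. Let $d_v\in\{0,d\}$ be the number of backward edges of $v$, and define
\[
\theta_v=\begin{cases}d_v+7d/2&v\in V_j,\ j<L,\\ d_v+\lceil(a-\eps/2)d\rceil&v\in V_L,\\ \eps d/8&v\in W,\end{cases}
\]
\[
H(x)=\sum_v\theta_vx_v-\sum_{uv\in X}x_ux_v+2d\sum_{uv\in E(G_0)}x_ux_v .
\]
This Hamiltonian is $D$-bounded with $D=5d+\Delta_0$. Let $e_x(v)$ be the number of edges of $X$ from $v$ into $x$. A held vertex has $e_x(v)\ge\theta_v$. A held vertex of $W$ also has no $G_0$-neighbor in $x$, because $e_x(v)\le d$ there.

Informally, a layer $V_j$ can stay occupied only with support from both sides. If $G_0$ has no large independent set, then $W$ cannot support $V_L$, and the structure collapses from its wide end. Otherwise the structure is stable until the narrow layer $V_0$ empties. That takes time exponential in $m$, after which the structure collapses from its narrow end.

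\begin{claim}\label{cl:wide}
If $\alpha(G_0)\le r-\eps n$, or if $|x|\le n/4$, then at least $\eps^2|x|/128$ vertices of $x$ are loose.
\end{claim}

\begin{proof}
Let $\ell$ be the number of loose vertices, let $n_j=|x\cap V_j|$, and let $I$ be the set of held vertices in $W$. The set $I$ is independent, so $|I|\le(a-\eps)n$ under either hypothesis. Each vertex of $I$ sends at least $\eps d/8$ edges to $x\cap V_L$, so $|I|\le8n_L/\eps$.

A held vertex $v\in V_L$ has $f_{x\cap W}(v)\ge a-\eps/2$. So either $f_I(v)\ge|I|/n+\eps/4$, or $v$ sends at least $\eps d/4$ edges to loose vertices of $W$. By \eqref{eq:exp}, the first case holds for at most
\[
16\xi^2|I|/\eps^2\le128\xi^2n_L/\eps^3\le n_L/2
\]
vertices. The second holds for at most $4\ell/\eps$ vertices. Therefore $n_L\le\ell+n_L/2+4\ell/\eps$. This gives $n_L\le10\ell/\eps$ and $|I|\le80\ell/\eps^2$.

For $j<L$, a held vertex of $V_j$ sends at least $7d/2$ edges to $x\cap V_{j+1}$. So $V_j$ has at most $\frac27n_{j+1}$ held vertices. Altogether
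\[
|x|\le\ell+\tfrac27|x|+10\ell/\eps+80\ell/\eps^2,
\]
and the claim follows since $\eps\le1/4$.
\end{proof}

\begin{claim}\label{cl:narrow}
For every $G_0$, the Hamiltonian $H$ erodes outside $V_0$ with constant $1/2$ and an $8d$-weighting with $\omega_{\max}=(8d)^{L+1}$.
\end{claim}

\begin{proof}
Give weight $(8d)^{L+1-j}$ to the vertices of $V_j$ and weight $1$ to those of $W$. Outside $V_0$, the threshold $\theta_v$ exceeds the number of forward edges of $v$. So every held vertex outside $V_0$ is a forward neighbor of a vertex of $x$. The forward neighbors of $u$ have total weight at most $\omega_u/2$. Hence the held vertices outside $V_0$ weigh at most $\omega(x)/2$.
\end{proof}

Let $G$ be the graph given by Proposition~\ref{prop:transfer} for $H$, with $c=\eps^2/128$, $\rho=8d$ and a large constant $\beta$. Then $N=\Theta(n)$. If $\alpha(G_0)\le r-\eps n$, then Claim~\ref{cl:wide} lets us apply part (b) with unit weights and an empty exceptional set. We obtain
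\begin{equation}\label{eq:yes}
\alpha(G_0)\le r-\eps n\quad\Longrightarrow\quad\LS(\pi)=O(1),
\end{equation}
uniformly in $m$. By (L4), this gives the YES case of both theorems.

\subsection{Two traps}

Let $S_0=\{x:|x|<n/4\}$. To leave $S_0$, the phase vector must visit $R_0=\{x:|x|=n/4\}$. Deleting loose vertices one at a time, Claim~\ref{cl:wide} shows that $H(x)\ge|x|$ whenever $|x|\le n/4$. By Proposition~\ref{prop:transfer}(a), for large $\beta$,
\begin{equation}\label{eq:trap0}
\nu(R_0)\le2^{|V|}e^{(C_0-\beta)n/4}\,\nu(0)\le e^{-n-C_0|V|}\,\nu(0).
\end{equation}

Now suppose that $G_0$ has an independent set $I^*$ of size $r$. Put $d'=(1-\eps/8)d$ and
\[
\varphi(x)=d'\,|x\cap W|-2d\sum_{uv\in E(G_0)}x_ux_v .
\]
Let $S_1$ be the set of $x$ that satisfy one condition for each layer:
\[
|V_j\setminus x|\le\eta|V_j|\quad(0\le j\le L),\qquad\varphi(x)\ge d'r-4\eta dn .
\]
The set $S_1$ contains $x^*=V_0\cup\dots\cup V_L\cup I^*$ and is disjoint from $S_0$. The last condition implies $|x\cap W|\ge(a-5\eta)n$. Let $R_1$ be the set of configurations outside $S_1$ that are one flip away from $S_1$.

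\begin{claim}\label{cl:trap}
For large $\beta$, $\nu(R_1)\le3e^{-m}\nu(S_1)$.
\end{claim}

\begin{proof}
Each $x\in R_1$ violates the condition of exactly one layer $Z$. Repair $x$ by making it agree with $x^*$ on $Z$. The result lies in $S_1$. We show that the repair lowers $H$ by at least $\eta|Z|$.

Suppose $Z=V_j$, and let $U=V_j\setminus x$, so that $|U|>\eta|V_j|$. The repair lowers $H$ by $\sum_{v\in U}(e_x(v)-\theta_v)$. By \eqref{eq:exp} and Cauchy--Schwarz, a set $B$ of density $p$ in a neighboring layer satisfies
\[
\operatorname*{avg}_{v\in U}f_B(v)\ge p-\xi/\sqrt\eta=p-\eta .
\]
So on average over $U$, the backward edges contribute at least $(1-2\eta)d_v$ to $e_x(v)$. The forward edges contribute at least $4d(1-2\eta)$ if $j<L$, and at least $(a-6\eta)d$ if $j=L$. The average of $e_x(v)-\theta_v$ is therefore at least $(1/2-10\eta)d$ in the first case and $(\eps/2-8\eta)d-1$ in the second. Both are at least $1$.

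Suppose $Z=W$. The terms of $H$ that involve $W$ add up to
\[
-\varphi(x)+\sum_{v\in x\cap W}(d-e_x(v)).
\]
Before and after the repair, the last sum lies between $0$ and $d\,|V_L\setminus x|\le\eta dn$. The repair raises $\varphi$ by more than $4\eta dn$, so it lowers $H$ by at least $3\eta dn$.

The repair of layer $Z$ is at most $2^{|Z|}$-to-one. By Proposition~\ref{prop:transfer}(a), for large $\beta$,
\[
\frac{\nu(R_1)}{\nu(S_1)}\le\sum_Z\bigl(2e^{C_0-\beta\eta}\bigr)^{|Z|}\le\sum_Ze^{-|Z|}\le3e^{-m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take $m=n$, so that $L=0$. The YES case is \eqref{eq:yes}. Suppose $\alpha(G_0)\ge r$. Then
\[
H(x^*)\le\bigl((a-\eps/2)d+1\bigr)n+\eps dn/8-adn\le-n,
\]
while $H\ge0$ on $S_0$. For large $\beta$, Proposition~\ref{prop:transfer}(a) gives $\nu(S_0)\le e^{-n}$.

Draw the starting state $\sigma$ as in Proposition~\ref{prop:transfer}(d), and let $T=\lfloor e^{n/3}\rfloor-1$. By \eqref{eq:trap0} and Lemma~\ref{lem:escape}(i), the phase vector leaves $S_0$ by time $T$ with probability at most $e^{-2n/3}$. By Markov's inequality, except with probability $e^{-n/3}$ over $\sigma$, the chain from $\sigma$ leaves by time $T$ with probability at most $e^{-n/3}$. For such $\sigma$,
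\[
d_{tv}(P^T(\sigma,\cdot),\pi)\ge1-e^{-n/3}-e^{-n}.
\]
Since $N=\Theta(n)$, the pair $(G,\sigma)$ is a NO instance for a suitable constant $c$. This proves the second statement. The graph $G$ is constructed deterministically and some such $\sigma$ exists, which proves the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $m$ be the least power of $4$ that is at least $(k+1)\log n$. We have $L\le\log_4n$. By Claim~\ref{cl:narrow} and Proposition~\ref{prop:transfer}(b),
\[
\LS(\pi)\le C(8d)^{L+1}e^{Cm}=N^{O(k)}
\]
for every $G_0$. By (L4), the promise holds. The YES case is again \eqref{eq:yes}.

Suppose $\alpha(G_0)\ge r$. Start one chain from $\pi(\,\cdot\mid Y=0)$ and another from $\pi(\,\cdot\mid Y\in S_1)$. By \eqref{eq:trap0}, Claim~\ref{cl:trap} and Lemma~\ref{lem:escape}(i), their phase vectors stay in $S_0$ and $S_1$ respectively up to time $N^k$, except with probability $O(N^ke^{-m})=o(1)$. Lemma~\ref{lem:escape}(ii) gives $\tau>N^k$.
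\end{proof}

\section{Estimating exponentially long mixing times}\label{sec:pspace}

We now prove Theorem~\ref{thm:pspace}. We start from the reconfiguration analogue of the PCP theorem, due to Hirahara and Ohsaka \cite{HO} and to Guruswami, Karthik, Manurangsi, Ren and Wu \cite{GKM}. Combined with Ohsaka's degree reduction \cite[Theorem 3.1]{Ohs}, it gives the following statement. A path always means a sequence of single flips.

\begin{theorem}[\cite{HO,GKM,Ohs}]\label{thm:pcrp}
There are constants $B$ and $\eps>0$ for which the following problem is $\pspace$-hard. The input is a 3-CNF formula on $n$ variables, each occurring in at most $B$ clauses, and two satisfying assignments $x^1,x^2$. In a YES instance, some path from $x^1$ to $x^2$ consists of satisfying assignments. In a NO instance, every such path contains an assignment that violates at least $\eps n$ clauses.
\end{theorem}

The cited statement measures violations as a fraction of the clauses. This gives the form above, because there are at least $n/3$ clauses once unused variables are discarded. We then add dummy variables so that $n$ is a power of $4$, decreasing $\eps$ by a factor of $4$.

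The mixing time depends on all local minima, whereas Theorem~\ref{thm:pcrp} concerns only two of them. We therefore dig deep, narrow wells at $x^1$ and $x^2$, so that they are the hardest states to leave.

Let $\operatorname{viol}(x)\le Bn$ be the number of violated clauses. Say that $x$ is \emph{near} $x^i$ if $|x\oplus x^i|<\eps n/(4B)$. In that case $\operatorname{viol}(x)\le\eps n/4$. If some $x$ is near both $x^1$ and $x^2$, then the instance is not a NO instance, and we output a fixed YES instance. This is easy to test, so assume it does not happen.

Take an expander satisfying \eqref{eq:exp} with $\xi=\eps/(8B)$, with the $n$ variables on one side. Let $A_i(x)\le n$ count the vertices on the other side on whose entire neighborhood $x$ agrees with $x^i$. Then $A_i(x^i)=n$. If $x$ is not near $x^i$, apply \eqref{eq:exp} to the set of disagreements, whose density is $p\ge\eps/(4B)$. This gives $BA_i(x)\le B\xi^2n/p\le\eps n/16$. Define
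\[
F(x)=\operatorname{viol}(x)-BA_1(x)-BA_2(x).
\]

\begin{claim}\label{cl:F}
In the YES case, every $x$ is joined to $x^1$ by a path along which $F\le F(x)+(B+5\eps/16)n$. In the NO case, every path from $x^1$ to $x^2$ contains a point with $F\ge7\eps n/8$. In both cases $F(x^1),F(x^2)\le-Bn$.
\end{claim}

\begin{proof}
The last statement is immediate. Consider the YES case. If $x$ is near neither assignment, then $F(x)\ge-\eps n/8$. Any path will do, since $F\le Bn$ everywhere. If $x$ is near $x^i$, then $F(x)\ge-Bn-\eps n/16$. Take a shortest path to $x^i$, followed if $i=2$ by the satisfying path to $x^1$. Along the way $F\le\operatorname{viol}\le\eps n/4$.

In the NO case the path contains a point with $\operatorname{viol}\ge\eps n$. This point is near neither assignment, so $F\ge\eps n-\eps n/8$ there.
\end{proof}

Next we make $F$ quadratic. A clause is a disjoint union of at most seven conjunctions of literals. So, up to an additive constant, $-F(x)$ counts the satisfied members of a list of $O(n)$ conjunctions, with repetitions allowed. They have bounded length, and each variable occurs in at most $B'=O(1)$ of them. Let $u_j(x)$ be the number of false literals in the $j$th conjunction, which is an affine function of $x$. With one new variable $z_j$ per conjunction, set
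\[
H(x,z)=\sum_jz_j\,(2u_j(x)-1).
\]
This is a $D$-bounded Hamiltonian on $|V|=\Theta(n)$ variables, for a constant $D$. Moreover, $\min_zH(x,z)$ equals $F(x)$ up to an additive constant.

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
Let $G$ be the graph given by Proposition~\ref{prop:transfer} for $H$. Below, $C_2$ is a large constant that does not depend on $\beta$, and $n$ is large.

Consider the YES case. From any $(x,z)$ we can make $z$ optimal by flips that lower $H$. To imitate a flip of a variable of $x$, switch off the at most $B'$ variables $z_j$ whose conjunctions contain it, flip it, and make $z$ optimal again. This raises $H$ by at most $B'$ along the way. By Claim~\ref{cl:F}, $H$ has depth at most $(B+\eps/2)n$. Proposition~\ref{prop:transfer}(c) and (L4) give
\[
\tau\le\exp\bigl(\beta(B+\eps/2)n+C_2n\bigr).
\]

Consider the NO case. Let $y^i$ be $x^i$ together with its optimal $z$, and let
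\[
R=\bigl\{y: H(y)\ge\max\{H(y^1),H(y^2)\}+(B+7\eps/8)n\bigr\}.
\]
By Claim~\ref{cl:F}, the points $y^1$ and $y^2$ lie in different components of the complement of $R$. By Proposition~\ref{prop:transfer}(a),
\[
\nu(R)/\nu(y^i)\le2^{|V|}\exp\bigl(C_0|V|-\beta(B+7\eps/8)n\bigr).
\]
Apply Lemma~\ref{lem:escape} to the initial laws $\pi(\,\cdot\mid Y=y^i)$ and these two components. It gives
\[
\tau>\exp\bigl(\beta(B+7\eps/8)n-C_2n\bigr).
\]

Choose $\beta$ so large that $3\beta\eps/8\ge2C_2+2$. The two bounds then differ by a factor of at least $e^{2n}$. Let $t$ be a power of $2$ that is at least the first bound and at most $e^n$ times it. Since $N=\Theta(n)$, the pair $(G,t)$ is the required instance of {\sc ExpGibbsTest}$_c$ for a suitable $c>0$.
\end{proof}

\end{document}
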